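\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\title{A critical mass for the diffusive decay of the Jin-Xin model\\ and of its parabolic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Small integrable solutions to one dimensional dissipative systems with a convex entropy decay like the heat kernel. We show that this can fail when the mass is not small. We study the $2\times2$ Jin-Xin model under the diffusion scaling, with a homogeneous quadratic gradient flux and compactly supported data of any size. The estimates are uniform in the singular parameter and include the limit parabolic system. If the flux has two invariant lines, the $L^2$ norm decays like $t^{-1/4}$. If it has only one, there is an explicit critical value for the mass transversal to that line. For nonnegative transversal densities below this value, the solution converges to a diffusion wave. Above it, the $L^2$ norm of every solution is exactly of order $t^{-1/4}(\log t)^{3/4}$, and the $L^1$ norm grows like $\log t$. This happens for smooth data that are arbitrarily small in any Sobolev norm, and the failure of the diffusive rate persists when higher order terms are added to the flux. The proofs use a barrier depending on the potential of the solution, an energy estimate weighted by the exponential of this potential, and a complex Hopf-Cole transformation.
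\end{abstract}

\section{Introduction}
This paper is about the large time behavior of the Jin-Xin relaxation system \cite{JX} in the diffusion scaling,
\begin{equation}\label{JX}
\begin{cases}
\partial_t u+\partial_x v=0,\\
\eps^2\partial_t v+\lambda^2\partial_x u=f(u)-v,
\end{cases}
\end{equation}
where $\lambda>0$, $(t,x)\in\R^+\times\R$, and $u=(u_1,u_2)$, $v=(v_1,v_2)$ take values in $\R^2$. Throughout, the flux is of class $C^3$ and
\begin{equation}\label{flux}
f=\nabla W,\qquad f(0)=0,\qquad Df(0)=0,\qquad D^2f\ \text{is bounded}.
\end{equation}
Thus $|u|^2/2$ is a convex entropy for $f$, and the two characteristic speeds coincide at the origin. The diffusion limit of \eqref{JX}, see \cite{JL,BGN}, is
\begin{equation}\label{limit}
\partial_t u+\partial_x f(u)=\lambda^2\partial_{xx}u,
\end{equation}
which we treat as the case $\eps=0$. For $\eps>0$, the densities $u^\pm=\frac12(u\pm\eps v/\lambda)$ solve the BGK system
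\begin{equation}\label{BGK}
\partial_t u^\pm\pm\frac{\lambda}{\eps}\partial_x u^\pm=\frac1{\eps^2}\Big(\frac u2\pm\frac{\eps f(u)}{2\lambda}-u^\pm\Big).
\end{equation}
For $\eps=0$ we set $u^\pm=u/2$.

The expected behavior of localized solutions is diffusive: the $L^1$ norm stays bounded, the $L^2$ norm decays like $t^{-1/4}$, and the solution approaches a self-similar wave determined by its mass. For scalar viscous laws this holds for data of any size, thanks to $L^1$ contraction \cite{EZ}. The scalar Jin-Xin model is studied in \cite{LN,OZ}. For systems, the diffusive picture is established in \cite{CL,Ka,LZ} in the viscous case and in \cite{Ch95,BHN} for relaxation. Diffusion waves associated with multiple eigenvalues are studied in \cite{Ch91}. These results for systems assume that the data are small in $L^1$, or in a stronger norm, as well as in a Sobolev space.

R.~Bianchini \cite{B} proved the decay $t^{-1/4}$ for the scalar version of \eqref{JX}, uniformly in $\eps$, for data that are small in $L^1\cap H^2$. Her proof avoids monotonicity, so that it can be carried over to systems. Crin-Barat, Shou and Zhang \cite{CS,CSZ} then treated systems with $Df(0)=0$ in any dimension. In their decay theorem, a negative Besov norm of the data only has to be bounded, while the critical norm has to be small. In one dimension, however, the critical norm has the scaling of $L^1$.

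It is natural to ask whether smallness at the level of $L^1$ is only a limitation of the methods, as it is for scalar viscous laws. We prove that it is not. We also find the mass at which the diffusive behavior breaks down, and the decay rate that replaces $t^{-1/4}$. We know of no earlier example of this phenomenon for a system with a convex entropy and uniform dissipation.

Let $Q=(Q_1,Q_2)$ be the quadratic Taylor polynomial of $f$. A line through the origin is called \emph{invariant} if $Q$ maps it into itself. There is always at least one. If there is only one, then after a rotation and a dilation of the unknowns (Section \ref{lines}),
\begin{equation}\label{Q}
Q(u)=\Big(\frac{u_1^2}{2}+\frac{k u_2^2}{2},\ \ k u_1u_2+\frac{b u_2^2}{2}\Big),
\qquad \Delta:=4k(1-2k)-b^2,
\end{equation}
where either $\Delta>0$ or $(k,b)=(\frac12,0)$. These restrictions are always understood when we refer to \eqref{Q}. The fluxes with $\Delta>0$ form an open set, which is case IV in the classification of Schaeffer and Shearer \cite{SS}. The values $b=0$, $k=1/(\gamma+1)$ give the flux of the model in \cite{MR} for planar magnetohydrodynamic waves, near the state where the sound and Alfv\'en speeds coincide; here $\gamma>1$ is the adiabatic exponent. The \emph{critical mass} is
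\begin{equation}\label{mstar}
m_*=\frac{4\pi\lambda^2}{\sqrt{\Delta}}\in(0,\infty].
\end{equation}

We write $\|\cdot\|_j$ for the norm of $H^j(\R)$, so that $\|\cdot\|_0$ is the $L^2$ norm. We fix an arbitrary $K\ge1$ and consider initial data such that
\begin{equation}\label{data}
\operatorname{supp}(u_0,v_0)\subset[-K,K],\qquad \|u_0\|_2+\eps\|v_0\|_2\le K .
\end{equation}
The data need not be well prepared. In all the statements $0\le\eps\le\eps_0$, where $\eps_0>0$ depends only on $f,\lambda,K$. The solution is then global, by Proposition \ref{energy}. Define
\[
m=\int_\R u_2(0,x)\,dx,\qquad m^\sharp=\int_\R\big(|u_2^+(0,x)|+|u_2^-(0,x)|\big)\,dx .
\]
We have $m^\sharp\ge|m|$, and $m^\sharp=m$ if both densities $u_2^\pm(0,\cdot)$ are nonnegative. Our main result is the following.

\begin{theorem}\label{T1}
Let $f=Q$ be given by \eqref{Q}. For all data \eqref{data} and all $t\ge0$,
\begin{equation}\label{upper}
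\|u(t)\|_{L^1}\le C\log(2+t),\qquad \|u(t)\|_0\le C(1+t)^{-1/4}\big(\log(2+t)\big)^{3/4}.
\end{equation}
If $|m|>m_*$, both rates are attained: there are $c,T>0$ such that
\begin{equation}\label{lower}
\|u(t)\|_{L^1}\ge c\log t,\qquad \|u(t)\|_0\ge c\,t^{-1/4}(\log t)^{3/4}\qquad\text{for all } t\ge T.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $f=Q$. Assume either that $Q$ has at least two invariant lines, or that $Q$ is given by \eqref{Q} and $m^\sharp<m_*$. Then, for all $t\ge0$,
\begin{equation}\label{diffusive}
\|u(t)\|_{L^1}\le C,\qquad \|u(t)\|_0\le C(1+t)^{-1/4}.
\end{equation}
\end{theorem}

In both theorems the constants are independent of $\eps$. They depend only on $Q,\lambda,K$ and, where one is assumed, on a lower bound for the gap $|m|-m_*$ or $m_*-m^\sharp$.

A \emph{diffusion wave} is a solution to \eqref{limit} of the form $t^{-1/2}U(x/\sqrt t)$, with $U$ in the Schwartz class.

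\begin{theorem}\label{T3}
Let $f=Q$ be given by \eqref{Q} with $\Delta>0$. For each solution with data \eqref{data}, the following properties are equivalent:
\begin{itemize}
\item[(i)] $\|u(t)\|_{L^1}$ is bounded;
\item[(ii)] $t^{1/4}\|u(t)\|_0$ is bounded;
\item[(iii)] there is a diffusion wave $u^*$, determined by $\int u_0\,dx$, such that
\[
\lim_{t\to\infty}t^{\frac12(1-\frac1p)}\|u(t)-u^*(t)\|_{L^p}=0\qquad\text{for } 1\le p\le\infty .
\]
\end{itemize}
They imply $|m|<m_*$. If $u_2^\pm(0,\cdot)\ge0$, they hold if and only if $m<m_*$.
\end{theorem}

The failure of the diffusive rate does not depend on the homogeneity of the flux.

\begin{theorem}\label{T4}
Let $f$ satisfy \eqref{flux}, with quadratic part \eqref{Q} and $\Delta>0$. If $|m|>m_*$, then $\|u(t)\|_{L^1}$ is unbounded and
\[
\limsup_{t\to\infty}\ t^{1/4}(\log t)^{-1/2}\|u(t)\|_0>0 .
\]
\end{theorem}

If $f=Q$ and $(u,v)$ solves \eqref{JX}, then $(\ell^{-1}u,\ell^{-2}v)(t/\ell^2,x/\ell)$ solves \eqref{JX} with parameter $\ell\eps$, and has the same mass. Taking $\ell$ large in Theorem \ref{T1}, we obtain the following when $\Delta>0$. \emph{For every fixed $\eps\ge0$ and every $j$, there are $C_c^\infty$ data, arbitrarily small in $H^j$, whose solution satisfies \eqref{lower}.} In one dimension, therefore, the smallness in $L^1$ cannot be replaced by boundedness in \cite{BHN}, nor in the extension of \cite{B} to systems.

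The Green function and the Duhamel formula, on which \cite{BHN,B} rest, treat the quadratic terms as a perturbation. For large masses they are not. We work instead with the potential $\Phi(t,x)=\int_{-\infty}^xu(t,y)\,dy$, viewed as a moving curve in the plane, in the spirit of \cite{BB}. The main steps are listed here.
\begin{itemize}
\item The graphs $\Phi_1=F(\Phi_2)$ that are preserved by \eqref{limit} have width $m_*$, and $F$ tends to $+\infty$ at both ends. We use them as barriers, like the grim reaper in curve shortening. When $|m|>m_*$, a slightly wider graph, corrected by a multiple of $x^2/t$, drives $\inf\Phi_1$ to $-\infty$ at a logarithmic rate.
\item The energy weighted by $\exp(\eta x^2/(1+t)-\delta\Phi_1)$ is nonincreasing, for data of any size. This gives the matching upper bounds. The energy is of the type used in \cite{Tz}, and Gaussian weights for damped wave equations are used in \cite{TY}. The factor $e^{-\delta\Phi_1}$ turns the cubic energy flux into a quartic dissipation.
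\item A complex Hopf-Cole transformation maps the invariant graphs to straight lines, and reduces Theorem \ref{T3} to the scalar maximum principle.
\end{itemize}
We do not determine the growth rate at $|m|=m_*$, nor the behavior of sign-changing data with $|m|<m_*\le m^\sharp$ beyond \eqref{upper} and Theorem \ref{T3}. We also do not know whether larger systems can lose a power of $t$.

\section{General setting}\label{general}
The substitution $(u,v)(t,x)=(\lambda\tilde u,\lambda^2\tilde v)(t,x/\lambda)$ preserves \eqref{flux} and $Q$, and divides masses by $\lambda^2$. We may therefore assume $\lambda=1$. We write $A\lesssim B$ for $A\le CB$ with $C$ independent of $t$ and $\eps$, and $A\approx B$ if also $B\lesssim A$. The value of $\eps_0$ will be decreased finitely many times.

For $\eps>0$, system \eqref{JX} is semilinear. It has a unique local solution, continuous with values in $H^2$, which has compact support and extends as long as $u$ is bounded. For $\eps=0$ we set $v=f(u)-u_x$. In that case the usual Gaussian bounds for parabolic systems replace the compact support, and justify the integrations by parts below. In all cases $\Phi_t=-v$.

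\subsection{Invariant lines}\label{lines}
The invariant lines are the real zero lines of the cubic form $u_1Q_2-u_2Q_1$, so one of them exists. After a rotation it is $\{u_2=0\}$. Since $Q$ is a gradient,
\[
Q(u)=\big(\tfrac12c_0u_1^2+\tfrac12ku_2^2,\ ku_1u_2+\tfrac12bu_2^2\big).
\]
Another line $\{u_1=zu_2\}$ is invariant if and only if $(c_0-2k)z^2-bz+k=0$. This equation has a real root if $c_0=0$. Hence, if the invariant line is unique, a dilation gives $c_0=1$, and
\[
q(z)=\tfrac12\big((1-2k)z^2-bz+k\big)
\]
has no real zero. This means that $\Delta>0$ or $(k,b)=(\frac12,0)$. In both cases $0<k\le\frac12$, $q>0$, $Q_1(u)\approx|u|^2$, and
\begin{equation}\label{mq}
m_*=\int_\R\frac{dz}{q(z)} .
\end{equation}
We shall use the identity
\begin{equation}\label{identity}
Q_1(u)-zQ_2(u)=q(z)u_2^2+(1-k)z u_2h+\tfrac12h^2,\qquad h=u_1-zu_2,\quad z\in\R .
\end{equation}

\begin{remark}
The profile of a diffusion wave satisfies $U'+yU/2=Q(U)$. If $U_2\not\equiv0$, then $U_2$ never vanishes, and $z=U_1/U_2$ solves $z'=U_2\,q(z)$. By \eqref{mq}, no diffusion wave can carry a transversal mass larger than $m_*$.
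\end{remark}

\subsection{Energy estimates}
In this subsection $f$ is any flux satisfying \eqref{flux}, with $W(0)=0$. Set $G=f(u)-v$. Then
\begin{equation}\label{wave}
\eps^2u_{tt}+u_t-u_{xx}+f(u)_x=0,\qquad \eps^2G_t+G=u_x+\eps^2Df(u)u_t .
\end{equation}
Define
\begin{align*}
e&=\tfrac12|u|^2+\eps^2u\cdot u_t+\eps^4|u_t|^2+\eps^2|u_x|^2+\tfrac12\eps^2|G|^2, &
d&=|u_x|^2+\eps^2|u_t|^2+|G|^2,\\
P&=u\cdot f(u)-W(u), & J&=-(u+2\eps^2u_t)\cdot u_x,
\end{align*}
and $\cE=\int e\,dx$, $\cD=\int d\,dx$, $\cD_1=\|u_{xx}\|_0^2+\eps^2\|u_{xt}\|_0^2$. Notice that
\begin{equation}\label{equiv}
e\approx|u|^2+\eps^2d,\qquad \big|e-\tfrac12|u|^2\big|\lesssim\eps|u|\sqrt d+\eps^2d,\qquad |J|\lesssim\sqrt{ed}.
\end{equation}

\begin{proposition}\label{energy}
For $\eps\le\eps_0$ the solution is global, $\eps\|u\|_{L^\infty}+\eps^2\|G\|_{L^\infty}\lesssim\eps^{1/2}$, and
\begin{equation}\label{local}
e_t+(P+J)_x\le-\tfrac14d,\qquad \cE'+\tfrac14\cD\le0,\qquad \cE(0)\lesssim1 .
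\end{equation}
Moreover, there is a functional $\cE_1\approx\|u_x\|_0^2+\eps^2\cD_1+\cE^3$ such that $\cE_1'+\frac12\cD_1\le0$ and $\cE_1(0)\lesssim1$.
\end{proposition}

\begin{proof}
Multiply the equations in \eqref{wave} by $u+2\eps^2u_t$ and by $G$ respectively, and add. Since $Df$ is symmetric,
\[
e_t+(P+J)_x=-d+G\cdot u_x+\eps^2(G-2u_x)\cdot Df(u)u_t\le-\tfrac12d+C\eps|u|d .
\]
Thus \eqref{local} holds as long as $\eps\|u\|_{L^\infty}$ is small. On the other hand,
\[
\eps^2\|u\|_{L^\infty}^2\le2\eps^2\|u\|_0\|u_x\|_0\lesssim\eps\cE .
\]
A continuity argument gives \eqref{local} and the bound on $u$, for $\eps_0$ small. Next, $\eps\|v\|_0+\eps^2\|v_x\|_0\lesssim\cE^{1/2}$, because $v=f(u)-G$ and $v_x=-u_t$. Hence $\eps^4\|v\|_{L^\infty}^2\lesssim\eps\cE$, which gives the bound on $G$.

Now differentiate the first equation of \eqref{wave} in $x$, and multiply by $u_x+2\eps^2u_{xt}$. This is justified by the usual regularization. For
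\[
y=\int\Big(\tfrac12|u_x|^2+\eps^2u_x\cdot u_{xt}+\eps^4|u_{xt}|^2+\eps^2|u_{xx}|^2\Big)dx\approx\|u_x\|_0^2+\eps^2\cD_1
\]
we get
\[
y'+\cD_1=\int f(u)_x\cdot u_{xx}\,dx-2\eps^2\int f(u)_{xx}\cdot u_{xt}\,dx .
\]
The inequality $\|u_x\|_{L^4}^2\lesssim\|u\|_{L^\infty}\|u_{xx}\|_0$ bounds the last term by $C\eps\|u\|_{L^\infty}\cD_1$. Besides,
\[
\|f(u)_x\|_0^2\lesssim\|u\|_0\|u_x\|_0^3\le\|u\|_0^2\|u_x\|_0\|u_{xx}\|_0 .
\]
Young's inequality yields $y'+\frac12\cD_1\le C\cE^2\cD$. We take $\cE_1=y+C_1\cE^3$ with $C_1$ large. The resulting $H^1$ bound gives global existence, also for $\eps=0$.
\end{proof}

Since $\cE\lesssim\|u\|_0^2+\cD$ and $\cE$ is nonincreasing,
\begin{equation}\label{average}
t\,\cE(t)\lesssim1+\int_0^t\|u(s)\|_0^2\,ds .
\end{equation}
We also recall the consequence of Nash's inequality $\|u\|_0^6\lesssim\|u\|_{L^1}^4\|u_x\|_0^2$. If $\|u(t)\|_{L^1}\lesssim1$ for all $t$, then $\cE^3\lesssim\cD\lesssim-\cE'$. Therefore
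\begin{equation}\label{Nash}
\sup_t\|u(t)\|_{L^1}\lesssim1\quad\Longrightarrow\quad\cE(t)\lesssim(1+t)^{-1/2}.
\end{equation}

\subsection{The transversal densities}
The next lemma is the monotonicity argument of \cite{Na,BGN}, applied across an invariant line.

\begin{lemma}\label{L1}
Let $f=Q$, and let $l$ be a nonzero linear form vanishing on an invariant line. Then
\[
\sum_\pm\int\max\{l(u^\pm),0\}\,dx\qquad\text{and}\qquad\sum_\pm\int\max\{-l(u^\pm),0\}\,dx
\]
are nonincreasing in time. In particular, in the case \eqref{Q}, the function $\Phi_2$ takes its values in a fixed interval of length $m^\sharp$ containing $0$.
\end{lemma}

\begin{proof}
The quadratic form $l(Q(u))$ vanishes on $\{l=0\}$, so it equals $a(u)l(u)$ with $a$ linear. By \eqref{BGK}, the functions $h^\pm=l(u^\pm)$ solve
\[
\partial_th^\pm\pm\frac1\eps\partial_xh^\pm=\pm\frac{(1+\eps a)h^--(1-\eps a)h^+}{2\eps^2}.
\]
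We have $\eps|a|\le1$ by Proposition \ref{energy}. Multiply by the indicator functions of $\{h^+>0\}$ and $\{h^->0\}$ respectively, and add. The resulting right-hand side is nonpositive, which proves the first claim. The same applies to $-l$. For $\eps=0$, the function $h=l(u)$ solves $h_t+(ah)_x=h_{xx}$, and the claim is classical.
\end{proof}

\subsection{The equation for the potential}
Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$. Set $\varphi=\chi*\Phi$, the convolution being in $x$, so that $\|\varphi-\Phi\|_{L^\infty}\lesssim\|u\|_0$. Define $r$ and $\rho$ by
\begin{equation}\label{phi}
\varphi_t+Q(\varphi_x)-\varphi_{xx}=r,\qquad \rho(t)=\|r(t)\|_{L^\infty}+(1+t)^{-2}.
\end{equation}
We show that, under a weak decay assumption, the relaxation and the higher order terms of $f$ only produce an error which is integrable in time.

\begin{lemma}\label{remainder}
Let $f$ satisfy \eqref{flux}. Assume that $\cE(t)\lesssim(1+t)^{-\alpha}$, with $\frac25\le\alpha\le\frac12$. Then
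\[
\|u_x(t)\|_0^2\lesssim(1+t)^{-3\alpha},\qquad \|u(t)\|_{L^\infty}\lesssim(1+t)^{-\alpha},\qquad \int_t^\infty\rho(s)\,ds\lesssim(1+t)^{-1/10},
\]
and
\begin{equation}\label{Duhamel}
\|\varphi(t)\|_{L^\infty}\lesssim1+\int_0^t(t-s)^{-1/2}\|u(s)\|_0^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{energy}, for $t\ge1$,
\[
t\,\cE_1(2t)\le\int_t^{2t}\cE_1\,ds\lesssim\int_t^{2t}(\cD+\cD_1)\,ds+t\,\cE(t)^3\lesssim\cE(t)+\cE_1(t)+t\,\cE(t)^3 .
\]
Starting from $\cE_1\lesssim1$ and applying this twice, we get $\cE_1\lesssim(1+t)^{-3\alpha}$. The first two bounds follow.

Let $R=\eps^2v_t=f(u)-v-u_x$. Then $\Phi_t+f(u)-\Phi_{xx}=R$, and
\[
\eps^2R_t+R=Z:=\eps^2\big(f(u)_t-u_{xt}\big),\qquad \|Z\|_0\lesssim\|u\|_{L^\infty}\cD^{1/2}+\cD_1^{1/2}.
\]
For $t\ge1$, the Cauchy-Schwarz inequality gives
\[
\int_t^{2t}\|Z\|_0\,ds\lesssim t^{1/2}\big(t^{-\alpha}\cE(t)^{1/2}+\cE_1(t)^{1/2}\big)\lesssim t^{-1/10},
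\]
and the integral over $[0,1]$ is bounded. Summing over dyadic intervals and solving for $R$, we obtain, for $\eps>0$,
\[
\int_t^\infty\|R\|_0\,ds\le\eps^2e^{-t/\eps^2}\|R(0)\|_0+\int_0^\infty e^{-(t-s)_+/\eps^2}\|Z(s)\|_0\,ds\lesssim(1+t)^{-1/10}.
\]
For $\eps=0$ we have $R=0$. Finally,
\[
r(x)=\chi*R(x)+\chi*\big(Q(u)-f(u)\big)(x)-\int\chi(x-y)\,Q\big(u(y)-\chi*u(x)\big)\,dy .
\]
Hence $\|r\|_{L^\infty}\lesssim\|R\|_0+\|u\|_{L^\infty}^3+\|u_x\|_0^2$, where the last two terms are $O((1+t)^{-6/5})$. This proves the bound on $\rho$. Estimate \eqref{Duhamel} is the Duhamel formula for the heat equation \eqref{phi}, with $\|Q(\varphi_x)\|_{L^1}\lesssim\|u\|_0^2$.
\end{proof}

\section{Weighted energy estimates}\label{weighted}
In this section $f=Q$ is given by \eqref{Q}, and the mass is arbitrary.

\begin{lemma}\label{above}
We have $|\Phi_2|\le C$ and $\Phi_1\le C$.
\end{lemma}

\begin{proof}
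The first bound is in Lemma \ref{L1}. For the second, observe that
\[
\eps^2\partial_{tt}\Phi_1+\partial_t\Phi_1-\partial_{xx}\Phi_1=-Q_1(u)\le0 .
\]
If $\eps=0$, the maximum principle applies. Otherwise, set $\Psi=\Phi_1-2\eps^2v_1-2\eps u_1$. Then
\[
(\partial_t-\eps^{-1}\partial_x)\Phi_1=\frac{\Psi-\Phi_1}{2\eps^2},\qquad
(\partial_t+\eps^{-1}\partial_x)\Psi=\frac{\Phi_1-\Psi}{2\eps^2}-2Q_1(u).
\]
Integration along characteristics shows that $\max\{\sup\Phi_1,\sup\Psi\}$ does not exceed its initial value, which is bounded by \eqref{data}.
\end{proof}

For $\delta,\eta\in(0,1)$, define
\[
\omega=\exp\Big(\frac{\eta x^2}{1+t}-\delta\Phi_1\Big),\qquad Y(t)=\int\omega e\,dx .
\]

\begin{proposition}\label{Yprop}
There are $\delta,\eta>0$, depending only on $Q$ and $K$, such that $Y(t)\lesssim1$ and
\begin{equation}\label{Ydecay}
(1+t)Y(t)\lesssim1+\int_0^t(1+s)^{-1/2}\exp\Big(-\delta\inf_x\Phi_1(s,x)\Big)ds .
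\end{equation}
\end{proposition}

\begin{proof}
Let $p=2\eta x/(1+t)$. Since $\partial_t\Phi_1=G_1-Q_1$, we have
\[
\frac{\omega_x}{\omega}=p-\delta u_1,\qquad \frac{\omega_t}{\omega}=-\frac{p^2}{4\eta}+\delta(Q_1-G_1).
\]
Thus \eqref{local} gives
\begin{equation}\label{Y1}
Y'\le\int\omega\Big\{-\frac d4-\frac{p^2e}{4\eta}+\delta\big[(Q_1-G_1)e-u_1(P+J)\big]+p(P+J)\Big\}dx .
\end{equation}
Until $\delta$ and $\eta$ are chosen, the constants $C$ do not depend on them.

Here $P=\frac13u_1^3+ku_1u_2^2+\frac13bu_2^3$. The main part of the square bracket is therefore
\[
\tfrac12Q_1|u|^2-u_1P=-\tfrac1{12}|u|^4+O(u_2^2|u|^2)\le-\tfrac1{24}|u|^4+Cu_2^4 .
\]
By \eqref{equiv}, and since $\eps|u|+\eps^2|G|\lesssim1$, the rest of the bracket is at most
\[
Q_1\big|e-\tfrac12|u|^2\big|+|G|e+|u||J|\le C\big(|u|^2\sqrt d+d\big)\le\tfrac1{96}|u|^4+Cd .
\]
Moreover,
\[
|p|(|P|+|J|)\le\frac{\delta}{96}|u|^4+\frac d{16}+\frac C\delta p^2e .
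\]
Inserting these bounds in \eqref{Y1}, we get
\begin{equation}\label{Y2}
Y'\le\int\omega\Big\{-\Big(\frac3{16}-C\delta\Big)d-\Big(\frac1{4\eta}-\frac C\delta\Big)p^2e-\frac\delta{48}|u|^4+C\delta u_2^4\Big\}dx .
\end{equation}

The last term is controlled by the bound on $\Phi_2$. Indeed, an integration by parts gives
\[
\int\omega u_2^4\,dx=-\int\omega\,\Phi_2\,u_2^2\,\big(3\partial_xu_2+(p-\delta u_1)u_2\big)\,dx .
\]
By the Cauchy-Schwarz inequality and Lemma \ref{above},
\[
\int\omega u_2^4\,dx\le C\int\omega\big(d+p^2e+\delta^2|u|^4\big)\,dx .
\]
Choosing first $\delta$ and then $\eta$ small in \eqref{Y2}, we find $c_1>0$ such that
\begin{equation}\label{Y3}
Y'+c_1\int\omega\big(d+p^2e+|u|^4\big)\,dx\le0 .
\end{equation}
In particular $Y(t)\le Y(0)\lesssim1$.

Now fix $K_1$ with $4c_1\eta^2K_1\ge1$. Where $x^2\ge K_1(1+t)$, we have $e/(1+t)\le c_1p^2e$. Elsewhere $\omega\lesssim\exp(-\delta\inf\Phi_1)$ and, for $\eps_0$ small,
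\[
\frac e{1+t}\le\frac{C(|u|^2+\eps^2d)}{1+t}\le c_1\big(|u|^4+d\big)+\frac C{(1+t)^2}.
\]
So \eqref{Y3} implies $Y'+Y/(1+t)\lesssim(1+t)^{-3/2}\exp(-\delta\inf\Phi_1)$, and \eqref{Ydecay} follows.
\end{proof}

By Lemma \ref{above}, $\omega\gtrsim\exp(\eta x^2/(1+t))$. Hence $\cE\lesssim Y$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{tail}
\int_{|x|\ge X}|u(t,x)|\,dx\lesssim Y(t)^{1/2}(1+t)^{1/4}\exp\Big(-\frac{\eta X^2}{2(1+t)}\Big),\qquad X\ge0 .
\end{equation}
Similarly,
\[
e^{-\delta\Phi_1(t,x)/2}=1-\frac\delta2\int_{-\infty}^xe^{-\delta\Phi_1/2}u_1\,dy\lesssim1+Y(t)^{1/2}(1+t)^{1/4}.
\]
Together with Lemma \ref{above}, this proves
\begin{equation}\label{logbound}
\|\Phi(t)\|_{L^\infty}\lesssim\log(2+t).
\end{equation}
Finally, \eqref{Ydecay} and \eqref{tail} with $X=0$ show that
\begin{equation}\label{bounded}
\inf_{t,x}\Phi_1\ge-C\quad\Longrightarrow\quad \cE(t)\lesssim Y(t)\lesssim(1+t)^{-1/2},\qquad \|u(t)\|_{L^1}\lesssim1 .
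\end{equation}

\section{The critical mass}\label{critical}
We now apply the maximum principle to \eqref{phi}. In this section $Q$ is given by \eqref{Q}, and we assume that $\int_0^\infty\rho\,dt<\infty$. Set
\[
S(t)=\int_t^\infty\rho(s)\,ds>0 .
\]
The function $\varphi$ is $C^1$ in $t$ and smooth in $x$. It tends to $0$ as $x\to-\infty$, and to $\int u_0\,dx$ as $x\to+\infty$, locally uniformly in $t$.

\paragraph{Supercritical mass.}
Replacing $(u_2,v_2,b)$ with $(-u_2,-v_2,-b)$ if necessary, we may assume $m>m_*$. In particular $\Delta>0$. By \eqref{mq}, we can choose $\sigma>0$ so small that
\[
q_\sigma(z):=q(z)-\sigma(1+z^2)
\]
is a positive polynomial of degree two, and
\[
4\kappa:=m-\int_\R\frac{dz}{q_\sigma(z)}\ge\frac{m-m_*}{2}.
\]
The equation $z'=q_\sigma(z)$ has an increasing solution on $I=(2\kappa,m-2\kappa)$ that blows up at both endpoints, like the inverse of the distance. Let $F$ be its primitive with minimum value $0$. Then
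\begin{equation}\label{F}
F''=q(F')-\sigma(1+F'^2)\quad\text{on } I,\qquad F\to+\infty\ \text{ at }\partial I .
\end{equation}

\begin{proposition}\label{barrier}
Let $T\ge1$ satisfy $S(T)\le\kappa$. Let $X$ be such that $|x|\le X$ whenever $\kappa<\varphi_2(T,x)<m-\kappa$. Then, for all $t\ge T$,
\[
\inf_x\varphi_1(t,x)\le-\frac\sigma2\log\frac tT+\sup_x\varphi_1(T,x)+\frac{\sigma X^2}{2T}+\kappa .
\]
\end{proposition}

\begin{proof}
Consider
\[
g(t,x,\nu)=\varphi_1-F\big(\varphi_2+\nu S(t)\big)+\frac{\sigma x^2}{2t}+\frac\sigma2\log t+S(t)
\]
on the set where $T\le t\le T'$, $-1\le\nu\le1$ and $\varphi_2+\nu S\in I$. The parameter $\nu$ serves to absorb the error $r_2$. On this set $\kappa<\varphi_2<m-\kappa$, so the set is bounded. By \eqref{F}, $g$ attains its maximum.

Suppose that it does so at a point with $t>T$. Write $z=F'(\varphi_2+\nu S)$ and $w=\varphi_x$ at that point. Maximality in $\nu$ gives $\nu z=-|z|$. Maximality in $(t,x)$ gives $g_t-g_{xx}\ge0$ and
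\[
h:=w_1-zw_2=-\frac{\sigma x}{t}.
\]
On the other hand, by \eqref{phi} and $S'=-\rho$,
\[
g_t-g_{xx}=-\big(Q_1(w)-zQ_2(w)\big)+F''w_2^2-\frac{h^2}{2\sigma}-\frac\sigma{2t}+(r_1-\rho)-\big(zr_2+|z|\rho\big).
\]
The last two terms are nonpositive. Using \eqref{identity} and \eqref{F}, we obtain
\[
g_t-g_{xx}\le-\sigma z^2w_2^2+|zw_2h|-\frac{h^2}{2\sigma}-\frac\sigma{2t}\le-\frac{h^2}{4\sigma}-\frac\sigma{2t}<0,
\]
a contradiction. Since $T'$ is arbitrary, for all $t\ge T$ we have
\[
g\le\sup g(T,\cdot,\cdot)\le\sup_x\varphi_1(T,x)+\frac{\sigma X^2}{2T}+\frac\sigma2\log T+\kappa .
\]
At each time, $\varphi_2$ goes from $0$ to $m$. So there is $x$ with $\varphi_2(t,x)\in I$ and $F(\varphi_2(t,x))=0$. Evaluating $g$ at this point, with $\nu=0$, ends the proof.
\end{proof}

\paragraph{Subcritical mass.}
When the range of $\Phi_2$ is narrower than $m_*$, an invariant graph can be placed below the whole curve.

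\begin{lemma}\label{sub}
Let $f=Q$ and $m^\sharp<m_*$. Then $\varphi_1\ge-C(1+S(0))$.
\end{lemma}

\begin{proof}
By Lemma \ref{L1}, $\varphi_2$ takes its values in a fixed interval of length $m^\sharp$. By \eqref{mq}, there is a solution to $F''=q(F')$ on this interval such that $F$ and $F'$ are bounded in terms of $Q$ and $m_*-m^\sharp$. Let $g=\varphi_1-F(\varphi_2)$. Identity \eqref{identity}, with $z=F'(\varphi_2)$ and $h=g_x$, gives
\[
g_t+\big((1-k)F'\,\partial_x\varphi_2+\tfrac12g_x\big)g_x-g_{xx}=r_1-F'r_2\ge-C\rho .
\]
The maximum principle yields $g\ge\inf g(0,\cdot)-CS(0)$.
\end{proof}

\section{Decay estimates and convergence}\label{decay}

\paragraph{Proof of Theorem \ref{T1}.}
We start from the first moment of $u_1$. System \eqref{JX} gives
\[
\frac d{dt}\int\big(xu_1+\eps^2v_1\big)\,dx=\int Q_1(u)\,dx,\qquad
\eps^2\frac d{dt}\int v_1\,dx+\int v_1\,dx=\int Q_1(u)\,dx .
\]
The second identity shows that $\eps^2|\int v_1\,dx|\lesssim1$. Since $Q_1\approx|u|^2$, the first one yields, after an integration by parts,
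\begin{equation}\label{moment}
\int_0^t\|u(s)\|_0^2\,ds\lesssim1+\int\big|\Phi_1(t,x)-\Phi_1(0,x)\big|\,dx .
\end{equation}
Let $X(t)=K_2\sqrt{(1+t)\log(2+t)}$, with $K_2$ large. By \eqref{tail} and $Y\lesssim1$,
\begin{equation}\label{outside}
\int_{|x|\ge X(t)}\Big(|u(t,x)|+\big|\Phi_1(t,x)-\Phi_1(0,x)\big|\Big)dx\lesssim1 .
\end{equation}
Here we used that $\Phi_1(t,\cdot)$ and $\Phi_1(0,\cdot)$ have the same limits at $\pm\infty$. By \eqref{logbound}, the right-hand side of \eqref{moment} is then at most $CX(t)\log(2+t)$. So \eqref{average} gives
\begin{equation}\label{Elog}
\cE(t)\lesssim(1+t)^{-1/2}\big(\log(2+t)\big)^{3/2}.
\end{equation}
Also, by \eqref{outside},
\begin{equation}\label{L1L2}
\|u(t)\|_{L^1}\lesssim1+X(t)^{1/2}\|u(t)\|_0 .
\end{equation}
These two estimates prove \eqref{upper}.

By \eqref{Elog}, Lemma \ref{remainder} applies with $\alpha=2/5$, so that $S(t)\lesssim(1+t)^{-1/10}$. If $|m|>m_*$, we can therefore apply Proposition \ref{barrier} with $T$ independent of $\eps$. The number $X$ in that proposition is also independent of $\eps$, by \eqref{tail}, and $\sup\varphi_1\le C$ by Lemma \ref{above}. Hence, for $t\ge T$,
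\[
\|u(t)\|_{L^1}\ge-\inf_x\varphi_1(t,x)\ge\frac\sigma2\log t-C .
\]
Inserting this in \eqref{L1L2}, and increasing $T$, we obtain \eqref{lower}. \qed

\paragraph{Proof of Theorem \ref{T2}.}
If there are two invariant lines, Lemma \ref{L1} bounds two independent linear combinations of $u_1,u_2$ in $L^1$. Then \eqref{Nash} gives \eqref{diffusive}. In the other case, $S(0)\lesssim1$ by \eqref{Elog} and Lemma \ref{remainder}. Lemma \ref{sub} bounds $\varphi_1$, hence $\Phi_1$, from below, and we conclude by \eqref{bounded}. \qed

\paragraph{Proof of Theorem \ref{T4}.}
Suppose that $\|u(t)\|_0^2=o(t^{-1/2}\log t)$. By \eqref{average}, Lemma \ref{remainder} applies with $\alpha=2/5$. Estimate \eqref{Duhamel} then gives $\|\varphi(t)\|_{L^\infty}=o(\log t)$. This contradicts Proposition \ref{barrier}, which only uses \eqref{phi} and the integrability of $\rho$. By \eqref{Nash}, the $L^1$ norm cannot be bounded either. \qed

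\paragraph{Proof of Theorem \ref{T3}.}
Here the constants may depend on the solution. We know that $\rho$ is integrable. Clearly (iii) implies (i). Each of (i) and (ii) implies that $\Phi$ is bounded, in the second case by \eqref{Duhamel}.

Assume now that $\Phi$ is bounded. Then (i) and (ii) follow from \eqref{bounded}. Moreover, Lemma \ref{remainder} with $\alpha=1/2$ and \eqref{tail} give, for $t\ge1$,
\begin{equation}\label{scaled}
\|u\|_{L^\infty}\lesssim t^{-1/2},\qquad \|u_x\|_0\lesssim t^{-3/4},\qquad \int_{|x|\ge X}|u|\,dx\lesssim e^{-cX^2/t}.
\end{equation}
We prove that $|m|<m_*$ and that (iii) holds. The last assertion of the theorem then follows from Theorem \ref{T2}.

\smallskip\noindent\emph{Step 1: the complex Hopf-Cole transformation.}
Define the real linear isomorphism $L:\R^2\to\mathbb C$ by
\[
L(u)=\Big(\frac12-k\Big)u_1+\Big(-\frac b4+\frac{i\pi}{m_*}\Big)u_2 .
\]
Since $\pi/m_*=\sqrt\Delta/4$, a comparison of coefficients shows that
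\[
L(Q(u))+L(u)^2=(1-k)\,u_1L(u).
\]
Therefore $\zeta=\exp L(\varphi)$ solves an equation with a real drift:
\begin{equation}\label{zeta}
\zeta_t+(1-k)\,\partial_x\varphi_1\,\zeta_x-\zeta_{xx}=\zeta L(r).
\end{equation}
We have $|\zeta|\approx1$. The curve $\zeta(t,\cdot)$ joins $1$ to $\zeta_+=\exp L(\int u_0\,dx)$. Let $\Sigma$ be the segment $[1,\zeta_+]$.

\smallskip\noindent\emph{Step 2: the curve converges to $\Sigma$.}
Let $A$ be a real affine function on $\mathbb C$ with $|\nabla A|=1$ and $A\le0$ on $\Sigma$. By \eqref{scaled} and \eqref{zeta}, the function $g=A(\zeta)$ satisfies, for $t\ge1$,
\[
g\le Ce^{-cx^2/t},\qquad g_t+ag_x-g_{xx}\le C\rho,\qquad |a|\le K_3t^{-1/2},
\]
with constants independent of $A$. Given $N\ge1$, put $\Lambda=K_3+N$ and
\[
h(y)=2\cosh(\Lambda N)-\cosh(\Lambda y),
\]
so that $h\ge1$ on $[-N,N]$. For $y=x/\sqrt t\in[-N,N]$ and $\beta>0$,
\[
t^{\beta+1}(\partial_t+a\partial_x-\partial_{xx})\big(t^{-\beta}h(y)\big)
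=-\beta h+\Big(a\sqrt t-\frac y2\Big)h'-h''\ge\frac{\Lambda N}2-2\beta\cosh(\Lambda N).
\]
This is positive for $\beta$ small. The comparison principle in the region $t\ge T$, $|y|\le N$ gives
\[
g\le Ce^{-cN^2}+CS(T)+C(T/t)^\beta h(y).
\]
Outside this region $g\le Ce^{-cN^2}$. Take the supremum over $A$ and $x$, let $t\to\infty$, and then let $T,N\to\infty$. We find
\[
\sup_x\operatorname{dist}(\zeta(t,x),\Sigma)\to0 .
\]

The curve is connected and joins the endpoints of $\Sigma$, so it passes arbitrarily close to every point of $\Sigma$. Since $|\zeta|\approx1$, it follows that $0\notin\Sigma$. Thus $\Sigma$ does not meet the half-line $(-\infty,0]$, and for large $t$ neither does the curve. Hence $L(\varphi)$ is the principal logarithm of $\zeta$. Letting $x\to+\infty$, we get $\pi|m|/m_*=|\arg\zeta_+|<\pi$, that is, $|m|<m_*$.

\smallskip\noindent\emph{Step 3: convergence of the potential.}
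If $\zeta_+=1$, then $\varphi\to0$ uniformly, and we set $\Phi^*=0$. Otherwise write
\[
\zeta=1+(\zeta_+-1)(\xi+i\theta),\qquad \xi,\theta\in\R .
\]
By Step 2, $\|\theta(t)\|_{L^\infty}\to0$. For large $t$ we have $\varphi=\Gamma(\xi,\theta)$, where $\Gamma$ is smooth near $[0,1]\times\{0\}$. Let
\[
H(\xi)=\int_0^\xi e^{-(1-k)\Gamma_1(s,0)}\,ds .
\]
We have $\partial_x\varphi_1=\partial_\xi\Gamma_1(\xi,0)\,\xi_x+O(|\theta||\xi_x|+|\theta_x|)$. So \eqref{zeta} gives
\[
(\partial_t-\partial_{xx})H(\xi)=O(\rho)+O\big(|\theta|\xi_x^2+|\theta_x||\xi_x|\big).
\]
By \eqref{scaled}, $\|\xi_x\|_{L^4}\lesssim t^{-3/8}$ and
\[
\|\theta_x\|_{L^4}^2\lesssim\|\theta\|_{L^\infty}\|\theta_{xx}\|_0=o(t^{-3/4}).
\]
Hence the second error term is $o(t^{-3/4})$ in $L^2$. The heat semigroup maps $L^2$ to $L^\infty$ with norm $O(t^{-1/4})$. Therefore
\[
\lim_{T\to\infty}\ \sup_{t\ge T}\big\|H(\xi(t))-e^{(t-T)\partial_{xx}}H(\xi(T))\big\|_{L^\infty}=0 .
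\]
The function $H(\xi(T,\cdot))$ has limits $0$ and $H(1)$ at $-\infty$ and $+\infty$. It follows that $\xi-\xi^*\to0$ uniformly, where
\[
H(\xi^*(t,x))=\frac{H(1)}{\sqrt{4\pi}}\int_{-\infty}^{x/\sqrt t}e^{-y^2/4}\,dy .
\]
Set $\Phi^*=\Gamma(\xi^*,0)$. Reversing the changes of variables, now with $\theta=0$ and $r=0$, we see that $\Phi^*_t+Q(\Phi^*_x)=\Phi^*_{xx}$. In both cases $u^*=\Phi^*_x$ is a diffusion wave determined by $\int u_0\,dx$, and $\|\Phi(t)-\Phi^*(t)\|_{L^\infty}\to0$.

\smallskip\noindent\emph{Step 4: convergence of the solution.}
By \eqref{scaled},
\[
\|u-u^*\|_{L^4}^2\lesssim\|\Phi-\Phi^*\|_{L^\infty}\|u_x-u^*_x\|_0=o(t^{-3/4}).
\]
So the rescaled difference $y\mapsto\sqrt t\,(u-u^*)(t,\sqrt t\,y)$ tends to zero in $L^4$. Again by \eqref{scaled}, it is bounded in $H^1$, and its $L^1$ tails are uniformly small. It therefore tends to zero in every $L^p$, $1\le p\le\infty$, which is (iii). \qed

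\end{document}
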